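# Prescribing the Q-curvature near a constant on the standard sphere: a short proof and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of the perturbation theorem of Djadli, Malchiodi and Ould Ahmedou for the Paneitz equation on $\mathbb S^n$, using one contraction in $C^0$ and the Brouwer degree. For orders of nondegeneracy below 4 we obtain the theorem as printed. For the remaining orders up to $n$ we obtain it under a flatness condition, of a kind that the original proof uses without stating it. Some such condition is necessary: we show that the printed statement is false on $\mathbb S^5$ at order 4.

## §1. Introduction.

### 1.1. Statement of the problem.

Let $(\mathbb S^n,h)$ be the unit sphere of $\mathbb R^{n+1}$, $n\ge5$, and let $\Delta_h=-\operatorname{div}\nabla$. The Paneitz operator of $h$ is

$$P_h^n=\Delta_h^2+c_n\Delta_h+d_n,\qquad c_n=\tfrac12(n^2-2n-4),\qquad d_n=\tfrac{n-4}{16}\,n(n^2-4).$$

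The metric $u^{4/(n-4)}h$ has $Q$-curvature $f$ exactly when

$$P_h^nu=\frac{n-4}{2}\,f\,u^q,\qquad u>0,\qquad q=\frac{n+4}{n-4}.\tag{E}$$

The round metric has curvature $f_0=n(n^2-4)/8$. Because of the Kazdan–Warner obstruction [4], closeness of $f$ to $f_0$ does not guarantee a solution. Djadli, Malchiodi and Ould Ahmedou [5] added a degree condition, modelled on the work of Chang and Yang [2] on scalar curvature.

### 1.2. Statement of the results.

Let $\mu$ be the normalized volume of $\mathbb S^n$; all $L^r$ norms refer to it. Let $\vec\xi=(\xi_1,\dots,\xi_{n+1})$ be the coordinate functions and $\mathbb H$ their span. For $P\in\mathbb S^n$, $y\in P^\perp$ and $t\ge1$, put

$$\pi_P(y)=\frac{2y+(1-|y|^2)P}{1+|y|^2},\qquad \varphi_{P,t}(\pi_P(y))=\pi_P(y/t).$$

Thus $\varphi_{P,t}$ is the dilation by $t$ in the stereographic projection from $P$. We identify $(P,t)$ with the point $p=(1-1/t)P$ of the open unit ball $B$. For $f\in C^\infty(\mathbb S^n)$ set

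$$f_p=f\circ\varphi_p,\qquad \bar f_p=\int f_p\,d\mu,\qquad G(p)=\int f_p\,\vec\xi\,d\mu,\qquad V(p)=\|f_p-\bar f_p\|_2^2 .$$

Write $\omega_\alpha(t)=t^{-\alpha}$ for $0<\alpha<n$, and $\omega_n(t)=t^{-n}\log t$. The hypotheses of [5] are the following.

- **(H1)** $\|f-f_0\|_\infty\le\varepsilon(n)$.
- **(H2)** There are $\alpha\in(0,n]$, $c>0$ and $t_1>1$ such that $|G(P,t)|\ge c\,\omega_\alpha(t)$ for all $P$ and all $t\ge t_1$.
- **(H3)** $\deg(G,\{t<t_0\},0)\ne0$ for some, hence every, $t_0\ge t_1$.

According to [5, Theorem 1.3], these imply that (E) is solvable, provided $\alpha\le n-1$ when $n$ is odd. Read literally, this is false (Theorem 1.3 below). The estimates of [5, Lemma 7.2] presuppose that $f-f(P)$ vanishes to order $\alpha$ at $P$, and this does not follow from (H2). We ask only for vanishing beyond order $\alpha/2$. With $A_P=2\nabla f(P)$, the condition is:

- **(H4)** $f(\pi_P(z))-f(P)-A_P\cdot z=o\big(|A_P||z|+|z|^{\alpha/2}\big)$ as $z\to0$, uniformly in $P$.

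At a regular point this is just differentiability, and at a critical point it says that $f-f(P)=o(|z|^{\alpha/2})$. *Every smooth function satisfies (H4) when $\alpha<4$*, because the left side is $O(|z|^2)$. See Remark 4.2 for larger $\alpha$.

**Theorem 1.1.** *There is $\varepsilon(n)>0$ such that (E) has a smooth solution whenever $f\in C^\infty(\mathbb S^n)$ satisfies (H1)–(H4). The parity of $n$ plays no role, and for $\alpha<4$ the hypotheses (H1)–(H3) suffice.*

We deduce this from a criterion which involves no derivatives of $f$.

**Theorem 1.2.** *There are $\varepsilon(n),\kappa(n)>0$ with the following property. Suppose that $f\in C^\infty(\mathbb S^n)$ satisfies (H1) and that, for some $t_0>1$,*

$$V<\kappa(n)|G|\ \text{ on }\{t=t_0\},\qquad \deg(G,\{t<t_0\},0)\neq0 .$$

*Then (E) has a smooth solution.*

The last result shows that (H4) cannot be omitted.

**Theorem 1.3.** *On $\mathbb S^5$ there are smooth functions $f$, arbitrarily close to $f_0$ in $C^\infty$, which satisfy (H2) with $\alpha=4$ and (H3), and for which (E) has no solution.*

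### 1.3. Comments.

Theorem 1.2 covers every case in which the error estimates of [5] yield the conclusion. Indeed, put $g=f_p-f(P)$. The errors in [5, §7] are bounded by a multiple of $\|g\|_2\|g\|_1^{1/2}$, which must be dominated by $|G|$ on a sphere $t=t_0$. On the other hand,

$$V\le\|g\|_2^2\le(2\varepsilon(n))^{1/2}\,\|g\|_2\|g\|_1^{1/2}.$$

The map $G$ and the comparison of degrees are due to Chang and Yang [2]. The comparison of $\|f_p-f(P)\|_2^2$ with $|G|$, and its verification by flatness, go back to Li [9, §6]; see also Jin, Li and Xiong [7, §3]. These papers, like [5] and the recent CR version [12], minimize an energy under nonlinear constraints and then study the Lagrange multipliers. In [5] this requires an improved Sobolev inequality, $L^\infty$ estimates, a uniqueness argument and the Kazdan–Warner identity. Felli [6], following [1], uses a Lyapunov–Schmidt reduction in the energy space. She treats $f=1+\varepsilon K$ with $K$ fixed, and needs a separate argument for positivity. Solving modulo $\mathbb H$ near the round metric is also a known device; see Delanoë and Robert [3], and [10].

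Our simplification is to make the reduction in $C^0(\mathbb S^n)$, with a linear constraint, and to read the same fixed point equation in $L^2$. Positivity, continuity in $p$ and a quadratic error bound then come from a single lemma. The only analytic tool in the existence proof is linear elliptic regularity.

The counterexample exploits a term quadratic in the Hessian, which $G$ does not detect. Terms of this kind occur in Schneider's work on $\mathbb S^3$ [13]. Our construction works for all $n\ge5$, and it excludes solutions that are conformal images of functions close to 1, which are the solutions sought in [5]. Only for $n=5$ do we exclude all solutions. We do not decide the printed statement when $n\ge6$ and $\alpha\ge4$.

Section 2 collects standard facts. Sections 3 and 4 prove Theorems 1.2 and 1.1. Section 5 contains the counterexample and is not needed for the existence results.

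## §2. Preliminaries on the Paneitz operator.

Put $\mathcal P=P_h^n/d_n$, so that (E) reads $\mathcal Pu=(f/f_0)u^q$. For a conformal map $\varphi$ let $T_\varphi u=(u\circ\varphi)|\det d\varphi|^{(n-4)/2n}$. By conformal covariance, $u$ solves (E) for $f$ if and only if $T_\varphi u$ solves it for $f\circ\varphi$.

The linearization at $f=f_0$, $u=1$ is

$$L=\mathcal P-q=d_n^{-1}(\Delta_h-n)\Big(\Delta_h+\frac{n^2-4}{2}\Big).$$

Its kernel is $\mathbb H$, and it is positive on spherical harmonics of degree at least 2. Let $\Pi$ be the orthogonal projection onto $\mathbb H$. Let $L^{-1}$ be the inverse of $L$ on $\mathbb H^\perp$, extended by zero on $\mathbb H$, so that $LL^{-1}=I-\Pi$. By elliptic regularity, $L^{-1}$ is bounded from $L^r$ to $W^{4,r}$ for $1<r<\infty$. Hence there is $M=M(n)\ge1$ which bounds its norm both on $L^2$ and on $C^0$.

In the chart $\pi_P$, the measure $\mu$ is a multiple of $(1+|y|^2)^{-n}dy$. In particular $|y|^\gamma\in L^1(\mu)$ for $0\le\gamma<n$. By symmetry,

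$$\int (A\cdot y)\,\vec\xi\,d\mu=\frac An\qquad\text{for }A\in P^\perp.\tag{2.0.1}$$

## §3. The finite dimensional reduction. Proof of Theorem 1.2.

For $u=1+v$, the equation $\mathcal Pu=(1+k)u^q$ becomes

$$Lv=k+R(k,v),\qquad R(k,v)=(1+k)(1+v)^q-1-k-qv .$$

**Lemma 3.1.** *There are $\rho\in(0,\frac12]$ and $C_0>0$, depending only on $n$, such that the following holds. For each $k\in C^0(\mathbb S^n)$ with $\|k\|_\infty\le\rho/2M$, the equation*

$$v=L^{-1}\big(k+R(k,v)\big)\tag{3.1.1}$$

*has a unique continuous solution $v_k$ with $\|v_k\|_\infty\le\rho$. It depends continuously on $k$, and $\|v_k\|_2\le2M\|k\|_2$. The vector $\Lambda(k)=\int(k+R(k,v_k))\,\vec\xi\,d\mu$ satisfies*

$$\Big|\Lambda(k)-\int k\,\vec\xi\,d\mu\Big|\le C_0\|k\|_2^2.\tag{3.1.2}$$

*If $k$ is smooth and $\Lambda(k)=0$, then $u=1+v_k$ is a smooth positive solution of $\mathcal Pu=(1+k)u^q$.*

**Proof.** We have $R(k,0)=0$, and $|\partial_vR|\le C_1(|k|+|v|)$ for $|k|,|v|\le\frac12$, where $C_1=C_1(n)$. Choose $\rho=\min\{\frac12,\frac1{4MC_1}\}$. Then $|\partial_vR|\le1/2M$ for $|k|,|v|\le\rho$.

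The right side of (3.1.1) is therefore a $\frac12$-contraction of the ball $\|v\|_\infty\le\rho$ of $C^0$ into itself, and it depends continuously on $k$. This gives existence, uniqueness and continuity of $v_k$.

Taking $L^2$ norms in (3.1.1), we get $\|v_k\|_2\le M\|k\|_2+\frac12\|v_k\|_2$. Consequently

$$\|R(k,v_k)\|_1\le C_1\big(\|k\|_2+\|v_k\|_2\big)\|v_k\|_2\le C_0\|k\|_2^2,$$

which proves (3.1.2).

Finally, $\Lambda(k)=0$ means $\Pi(k+R)=0$, and then $Lv_k=k+R$. We have $u\ge\frac12$, and $u$ is smooth by elliptic regularity. $\square$

**Proof of Theorem 1.2.** Set $k_p=f_p/\bar f_p-1$. If $\varepsilon(n)$ is small, then $\bar f_p\ge1$ and $\|k_p\|_\infty\le\rho/2M$ for every $p\in B$. The map $p\mapsto\bar f_p\Lambda(k_p)$ is then continuous on $B$, and (3.1.2) gives

$$|\bar f_p\Lambda(k_p)-G(p)|\le C_0V(p).$$

Take $\kappa(n)=1/C_0$. On $\{t=t_0\}$ the right side is less than $|G|$, so the linear homotopy from $G$ to $\bar f_p\Lambda(k_p)$ has no zero there. The two maps thus have the same nonzero degree, and $\Lambda(k_p)=0$ for some $p$.

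By Lemma 3.1, the function $(f_0/\bar f_p)^{1/(q-1)}(1+v_{k_p})$ solves (E) for $f_p$. Its image under $T_{\varphi_p^{-1}}$ solves (E) for $f$. $\square$

## §4. Comparison of $V$ and $G$. Proof of Theorem 1.1.

**Lemma 4.1.** *If (H2) and (H4) hold, then $V=o(|G|)$ as $t\to\infty$, uniformly in $P$.*

**Proof.** Fix a small $\eta>0$. The constants $C$ below do not depend on $\eta$, $P$ or $t$. Write

$$f_p(\pi_P(y))=f(P)+\frac{A_P\cdot y}{t}+e(y).$$

By (H4) there is $r=r(\eta)\in(0,1)$ such that

$$|e(y)|\le\begin{cases}\eta\big(|A_P||y|/t+(|y|/t)^{\alpha/2}\big)&\text{if }|y|\le rt,\\[2pt] 2\|f\|_\infty+|A_P||y|/t&\text{if }|y|>rt.\end{cases}$$

As $t\to\infty$ we have

$$\int_{|y|\le t}(|y|/t)^\alpha d\mu\le C\omega_\alpha(t),\qquad \mu\{|y|>rt\}=o(\omega_\alpha(t)),\qquad \int_{|y|>rt}|y|^2d\mu\to0 .$$

Hence, for $t\ge t(\eta)$,

$$\|e\|_2\le C\eta\big(|A_P|/t+\omega_\alpha^{1/2}\big).$$

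By (2.0.1), $|G-A_P/(nt)|\le\|e\|_2$. For small $\eta$ it follows that $|A_P|/t\le C(|G|+\eta\,\omega_\alpha^{1/2})$. Using (H2) in the last step, we obtain

$$V\le\|f_p-f(P)\|_2^2\le C\big(|G|^2+\eta^2\omega_\alpha\big)\le C\big(|G|+\eta^2\big)|G| .$$

Since $f$ is uniformly continuous, $|G|\le\|f_p-f(P)\|_1\to0$ uniformly in $P$. As $\eta$ is arbitrarily small, the lemma follows. $\square$

**Proof of Theorem 1.1.** By Lemma 4.1 and (H3), Theorem 1.2 applies for every large $t_0$. $\square$

**Remark 4.2.** (a) For $\alpha=4$, (H4) is equivalent to the vanishing of the Hessian at all critical points. Necessity is clear. Conversely, compactness gives $|D^2(f\circ\pi_P)(0)|\le\eta+C_\eta|A_P|$ for every $\eta>0$, and Taylor's formula yields (H4).

(b) For any $\alpha$, (H4) follows from Li's flatness condition [9] of some order $\beta>\alpha/2$, namely

$$|\nabla^jf|\le C|\nabla f|^{(\beta-j)/(\beta-1)}\qquad\text{for }2\le j<\beta .$$

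Indeed, Young's inequality then bounds each Taylor term of degree $j\in[2,\beta)$ by $\eta|A_P||z|+C_\eta|z|^\beta$. This condition holds near any critical point where $f-f(P)=O(|z|^\beta)$ and $|\nabla f|\ge c|z|^{\beta-1}$.

(c) The proof of Lemma 4.1 treats each $P$ separately. One may therefore cover $\mathbb S^n$ by finitely many sets and assume (H2) and (H4) on each of them with its own order $\alpha$.

## §5. A counterexample. Proof of Theorem 1.3.

Let $n\ge5$. We identify $\mathbb S^n$ with $\mathbb R^n\cup\{\infty\}$ through $\pi_N$, where $N=(0,\dots,0,1)$, and write $\Delta=\sum\partial_i^2$. Since $\xi_{n+1}=(1-|y|^2)/(1+|y|^2)$ has mean zero and changes sign at $|y|=1$,

$$\int m(|y|)\,\xi_{n+1}\,d\mu<0\qquad\text{for every strictly increasing, $\mu$-integrable } m.\tag{5.0.1}$$

### 5.1. The functions.

Let $\chi\in C_c^\infty(\mathbb R^n)$ equal 1 near the origin. For $0\le\delta\le1$ put

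$$\theta(z)=\frac{|z|^2}{1+|z|^2},\qquad Y(z)=\tau\big(z_1^2+\dots+z_{n-1}^2-(n-1)z_n^2\big),\qquad F_\delta=\theta^3+\chi Y-\delta\theta^2 .$$

Each $F_\delta$ is smooth on $\mathbb S^n$. We have $\Delta\theta=(2n+(2n-8)|z|^2)(1+|z|^2)^{-3}>0$, so $\Delta(\theta^3)>0$ away from the origin. Since $Y$ is harmonic, $\Delta(\chi Y)$ is supported in a compact annulus. We fix $\tau>0$ so small that

$$\Delta F_0>0\quad\text{on }\mathbb R^n\setminus\{0\}.\tag{5.0.2}$$

The counterexample is

$$f^\varepsilon=f_0\,(1+\varepsilon F_\delta),\qquad \delta=\varepsilon^2 .$$

Let $G_\delta$ and $V_\delta$ be the quantities $G$ and $V$ formed with $F_\delta$. Those of $f^\varepsilon$ are $f_0\varepsilon G_\delta$ and $f_0^2\varepsilon^2V_\delta$.

We shall also use half-space coordinates on $B$. Each map $\psi_{x,\lambda}(y)=x+\lambda y$, with $\lambda>0$, factors uniquely as $\varphi_p\circ O$ with $O$ a rotation. The correspondence $(x,\lambda)\mapsto p$ is the passage from the half-space model of hyperbolic space to the ball. It extends to a homeomorphism of the compactifications, which sends $(0,0)$ to $N$, and $t+1/t=(1+|x|^2+\lambda^2)/\lambda$. In particular $\lambda\ge1/(2t)$. Put

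$$\Gamma_\delta(x,\lambda)=(\Gamma_\delta',\Gamma_\delta'')=\int F_\delta(x+\lambda y)\,\vec\xi(y)\,d\mu(y)=O^{-1}G_\delta(p)\in\mathbb R^n\times\mathbb R .$$

The rotation $O$ depends continuously on $(x,\lambda)$, which ranges over a contractible set. Hence $\Gamma_\delta$ and $G_\delta$ have the same degrees up to sign.

By (5.0.2), the spherical means of $F_0$ about any point increase strictly with the radius. So (5.0.1) gives

$$\Gamma_0''<0\quad\text{everywhere}.\tag{5.0.3}$$

Finally, let $D_r=\{|x|<r,\ \lambda<r\}$ and $\mathcal C_r=\{|x|<\lambda^2,\ \lambda<r\}$.

**Lemma 5.1.** *For each small $r>0$ there are $c,C,\delta_0>0$ such that, for $0<\delta\le\delta_0$:*

*(i) outside $\mathcal C_r$ we have $|G_\delta|\ge ct^{-3}$ and $V_\delta\le C|G_\delta|$;*

*(ii) $G_\delta$ satisfies (H2) with $\alpha=4$, and the degree in (H3) is $\pm1$.*

**Proof.** *Outside $D_r$.* Taylor's formula in the chart $\pi_P$ gives, uniformly in $P$ and $\delta$,

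$$G_\delta=\frac{2\nabla F_\delta(P)}{nt}+b\,\frac{\Delta_hF_\delta(P)}{t^2}\,P+O(t^{-3}),\qquad V_\delta\le C\Big(\frac{|\nabla F_\delta(P)|^2}{t^2}+\frac1{t^4}\Big).$$

Here $b=b(n)\neq0$ by (5.0.1). At every critical point of $F_0$ other than $N$ we have $\Delta_hF_0\ne0$. At finite points this follows from (5.0.2), and $\infty$ is a nondegenerate maximum.

If $p\notin D_r$ and $t$ is large, then $P$ stays away from $N$. For small $\delta$ we therefore get $|G_\delta|\ge c(|\nabla F_\delta(P)|/t+t^{-2})$, and (i) follows at these points. The remaining points of $B\setminus D_r$ lie in a compact subset of $B$. There (i) follows from (5.0.3), once $\delta_0$ is small.

*In $\overline{D_r}$, with $|x|\ge\lambda^2$.* On all of $\mathbb R^n$, uniformly in $\delta$,

$$|\nabla F_\delta|\le C|z|,\qquad |\nabla(F_\delta-Y)|\le C|z|^3,\qquad \big|F_\delta-Y+\delta|z|^4\big|\le C|z|^{9/2}.\tag{5.1.1}$$

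Let $s=|x|+\lambda$. The first two bounds and (2.0.1) give

$$V_\delta\le C\lambda^2s^2,\qquad \Gamma_\delta'=\frac\lambda n\nabla Y(x)+O(\lambda s^3).$$

In the present region $s^2\le4|x|$ and $s\le2r$. So, for small $r$,

$$\Gamma'_\delta\cdot\nabla Y(x)\ge c\lambda|x|^2.\tag{5.1.2}$$

Thus $|\Gamma_\delta|\ge c\lambda|x|\ge c\lambda^3$ and $V_\delta\le C\lambda^2|x|$. This completes the proof of (i).

*In $\mathcal C_r$.* The spherical means of $y\mapsto Y(x+\lambda y)$ are constant. Those of $|x+\lambda y|^4$ equal $\lambda^4|y|^4$ plus a nondecreasing function of $|y|$. By (5.0.1) and the last bound in (5.1.1),

$$\Gamma''_\delta\ge c\delta\lambda^4-C\lambda^{9/2}.$$

So there is $\lambda_0=\lambda_0(\delta)\in(0,r)$ such that $\Gamma_\delta''\ge\frac c2\delta\lambda^4$ in $\mathcal C_r\cap\{\lambda\le\lambda_0\}$. On the rest of $\mathcal C_r$ the parameter $t$ is bounded. Together with (i), this proves (H2) with $\alpha=4$.

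All zeros of $\Gamma_\delta$ lie in $D'=D_r\cap\{\lambda>\lambda_0\}$. On $\partial D'$ we compare $\Gamma_\delta$ with the invertible affine map

$$Z(x,\lambda)=\Big(\nabla Y(x),\ \frac{r+\lambda_0}2-\lambda\Big),$$

whose zero lies in $D'$. Where $|x|\ge\lambda^2$, the first components have positive scalar product by (5.1.2). At the other boundary points, either $\lambda=\lambda_0$ or $\lambda=r$. If $\lambda=\lambda_0$, both last components are positive. If $\lambda=r$, both are negative, by (5.0.3), provided $\delta_0$ is small. The linear homotopy therefore has no zero on $\partial D'$, and the degree is $\pm1$. $\square$

### 5.2. Nonexistence.

We use the Kazdan–Warner identity of [4]: a smooth positive solution of $\mathcal Pw=Kw^q$ satisfies $\int\langle\nabla K,\nabla\xi\rangle w^{q+1}d\mu=0$ for all $\xi\in\mathbb H$. For $\xi=\xi_{n+1}$ it reads

$$\int (y\cdot\nabla K)\,w^{q+1}d\mu=0 .\tag{5.2.1}$$

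**Lemma 5.2.** *There is no sequence $\varepsilon_j\to0^+$, with solutions $u_j$ of (E) for $f^{\varepsilon_j}$ and conformal maps $\phi_j$, such that $w_j=T_{\phi_j}u_j\to1$ uniformly.*

**Proof.** Suppose that there is one. We first normalize it. For $t>1$, the function $T_{\varphi_{P,t}}1$ is a strictly increasing function of $|y|$ in the chart $\pi_P$. By (5.0.1), $\int(T_{\varphi_{P,t}}1)\,\vec\xi\,d\mu$ is a negative multiple of $P$. Hence, on any fixed small sphere about $0\in B$, the field $p\mapsto\int(T_{\varphi_p}w_j)\,\vec\xi\,d\mu$ points inward for large $j$. It therefore has a zero $p_j\to0$.

Compose $\phi_j$ with $\varphi_{p_j}$ and with a suitable orthogonal map. We may then assume that $w_j\perp\mathbb H$ and $\phi_j=\psi_{x_j,\lambda_j}$, still with $w_j\to1$. From now on we drop the index $j$. After multiplying $w$ by a constant tending to 1, we have

$$\mathcal Pw=(1+k)w^q,\qquad k=\frac{f^\varepsilon\circ\psi_{x,\lambda}}{\int f^\varepsilon\circ\psi_{x,\lambda}\,d\mu}-1 .$$

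The function $v=w-1$ is orthogonal to $\mathbb H$ and solves $Lv=k+R(k,v)$. So $v=v_k$ and $\Lambda(k)=0$, in the notation of Lemma 3.1. Now (3.1.2) gives $|G_\delta|\le C\varepsilon V_\delta$ at $(x,\lambda)$. By Lemma 5.1(i), for each small $r$ the point $(x,\lambda)$ eventually lies in $\mathcal C_r$. Thus $\lambda\to0$ and $|x|<\lambda^2$.

By (5.1.1), the functions $\lambda^{-2}F_\delta(x+\lambda y)$ and $\lambda^{-2}\,y\cdot\nabla_y[F_\delta(x+\lambda y)]$ converge pointwise to $Y$ and $2Y$. They are dominated by $C(1+|y|^2)\in L^2(\mu)$. The function $Y$ is even and has zero spherical means, so it is orthogonal to the constants and to $\mathbb H$.

Put $\sigma=\varepsilon\lambda^2$. We obtain $k/\sigma\to Y$ and $(y\cdot\nabla k)/\sigma\to2Y$ in $L^2(\mu)$. Moreover,

$$\|R(k,v)\|_2\le C(\|k\|_\infty+\|v\|_\infty)\|v\|_2=o(\sigma),$$

so $v/\sigma\to L^{-1}Y$ in $L^2(\mu)$. Identity (5.2.1) becomes

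$$0=\int y\cdot\nabla k\,d\mu+\sigma^2\Big(2(q+1)\int Y\,L^{-1}Y\,d\mu+o(1)\Big).$$

Here $\int Y\,L^{-1}Y\,d\mu>0$, because $Y\neq0$ contains only spherical harmonics of degree at least 2.

In the first integral, the contribution of $F_0$ is nonnegative, since its spherical means increase. As $|\nabla(\theta^2)|\le C|z|^3$, the contribution of $-\delta\theta^2$ is $O(\varepsilon\delta\lambda^4)=O(\varepsilon\sigma^2)$. The right side is therefore eventually positive, which is a contradiction. $\square$

To exclude all solutions we use two published results.

**(A)** (Lin [11].) Every smooth positive solution of $\mathcal Pu=u^q$ on $\mathbb S^n$ has the form $T_\phi1$, with $\phi$ conformal.

**(B)** (Jin, Li and Xiong [8, Theorem 1.7], for the fourth order operator with $n=5$ and $\beta=3/2$.) Let $K_j\to1$ in $C^2(\mathbb S^5)$, and let $u_j$ be smooth positive solutions of $\mathcal Pu_j=K_ju_j^q$. Along a subsequence, either $u_j$ is bounded in $L^\infty$, or there are conformal maps $\phi_j$ such that $T_{\phi_j}u_j\to1$ uniformly.

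In [8] the exponent $\beta$ must lie in $(n-4,n)$. For $\beta=3/2$, the flatness hypothesis there is merely a uniform $C^{1,1/2}$ bound.

**Proof of Theorem 1.3.** Let $n=5$. Clearly $f^\varepsilon\to f_0$ in $C^\infty$. By Lemma 5.1(ii), $f^\varepsilon$ satisfies (H2) with $\alpha=4$ and (H3) for all small $\varepsilon>0$. Suppose that (E) has solutions $u_j$ along a sequence $\varepsilon_j\to0$, and put $K_j=f^{\varepsilon_j}/f_0$.

Lemma 5.2 excludes the second alternative of (B). By elliptic estimates, a subsequence of $u_j$ then converges in $C^4$ to a solution $u\ge0$ of $\mathcal Pu=u^q$. Integrating the equation gives $\int u_j\,d\mu=\int K_ju_j^q\,d\mu$. Hence $\max K_ju_j^{q-1}\ge1$, and $u\not\equiv0$. The strong maximum principle, applied to each factor of

$$P_h^n=\Big(\Delta_h+\frac{n(n-2)}4\Big)\Big(\Delta_h+\frac{(n+2)(n-4)}4\Big),$$

shows that $u>0$. By (A), $u=T_\phi1$ for some $\phi$. Then $T_{\phi^{-1}}u_j\to1$ uniformly, which again contradicts Lemma 5.2. So (E) has no solution for $f=f^\varepsilon$ when $\varepsilon$ is small. $\square$
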